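# Large factors suffice: a sharp criterion for Hilbertianity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bary-Soroker proved that a field is Hilbertian if every absolutely irreducible polynomial $f(T,X)$, separable in $X$, has infinitely many irreducible specializations. We show that it suffices for each such polynomial of degree $n$ to have a single specialization with a single irreducible factor of degree $n^{1-o(1)}$. This is best possible: for every $\varepsilon>0$, and in every characteristic, we construct a non-Hilbertian field over which every irreducible separable polynomial of degree $n$ has infinitely many specializations all of whose irreducible factors have degree at least $n^{1-\varepsilon}$. We also answer the problem on Hilbert sets posed in Bary-Soroker's paper.

## 1. Introduction

Call $f\in K[T,X]$ **admissible** if it is irreducible, and is separable and of positive degree in $X$. Throughout, $\deg f$ means $\deg_X f$. Put
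$$H_K(f)=\{a\in K: f(a,X)\text{ is irreducible and separable of degree }\deg f\}.$$
The field $K$ is **Hilbertian** if $H_K(f)$ is infinite for every admissible $f$.

A **test polynomial** is an admissible polynomial that is monic in $X$, absolutely irreducible, and geometrically Galois. The last condition means that one root generates the splitting field over $\overline K(T)$.

### Previous results

The classical root criterion says that $K$ is Hilbertian if and only if, for every finite family of admissible polynomials $f_j$ of degree at least $2$, there are infinitely many $a\in K$ such that no $f_j(a,X)$ has a root in $K$ [FJ, Lemma 13.1.2 and Proposition 13.2.2].

The best criterion known to me that tests one absolutely irreducible polynomial at a time is the following. It is also the one recorded in the recent survey [FeJa, §1.2].

> **Theorem** (Bary-Soroker [B, Theorem 1.1]). If $H_K(f)$ is infinite for every absolutely irreducible admissible $f$, then $K$ is Hilbertian.

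Dèbes and Haran had proved this for pseudo algebraically closed (PAC) fields [DH, Theorem 4.2]. Bary-Soroker and Paran [BP] proved an analogue for fully Hilbertian fields.

Two weakenings are known to fail. A field is *RG-Hilbertian* if $H_K(f)$ is infinite for the absolutely irreducible admissible $f$ that are Galois over $K(T)$. It is *Mordellian* if it satisfies the root criterion for one polynomial at a time. Fried and Völklein [FV] found a non-Hilbertian RG-Hilbertian field. Dèbes and Haran [DH, Theorem 5.1] showed that the two properties together do not imply Hilbertianity.

### New results

In contrapositive form, Bary-Soroker's theorem gives, over a non-Hilbertian field, an absolutely irreducible polynomial almost all of whose specializations are reducible. We obtain a power saving in the degree of every factor of every specialization.

**Theorem A.** *Let $K$ be a non-Hilbertian field. There are integers $c\ge1$, $d\ge2$ and test polynomials $g_1,g_2,\ldots\in K[T,X]$, with $\deg g_r=d^r$, such that for every $r$ and every $a\in K$, every irreducible factor of $g_r(a,X)$ over $K$ has degree at most*
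$$c\,(d/2)^r=c\,(\deg g_r)^{1-\delta},\qquad \delta=\frac{\log 2}{\log d}.$$
*If $K$ is separable algebraic over an infinite subfield $k$, the $g_r$ can be chosen in $k[T,X]$.*

This gives the following criterion.

> Suppose that for every $\varepsilon>0$, every test polynomial $g$ of sufficiently large degree $n$ has some specialization $g(a,X)$, $a\in K$, with an irreducible factor of degree at least $n^{1-\varepsilon}$. Then $K$ is Hilbertian.

If $K$ is algebraic over $\mathbb Q$, only polynomials with rational coefficients need to be tested. The next theorem shows that no fixed $\varepsilon$ works for all fields.

**Theorem B.** *Let $k$ be a countable Hilbertian field, $k_2/k$ a separable quadratic extension, $0<\varepsilon<1$, and $l\ge1$ an integer. There is a separable algebraic extension $K/k$, not containing $k_2$, with the following properties.*

1. *$K$ is PAC and is not Hilbertian.*
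2. *For any admissible $f_1,\dots,f_l\in K[T,X]$, there are infinitely many $a\in K$ such that, for each $j$, all irreducible factors of $f_j(a,X)$ have degree at least $(\deg f_j)^{1-\varepsilon}$.*
3. *$H_K(f)$ is infinite for every admissible $f$ whose splitting field over $K(T)$ does not contain $k_2$.*

These fields are Mordellian and RG-Hilbertian, so Theorem B strengthens the negative result of Dèbes and Haran. It also shows that the number of polynomials in the root criterion cannot be bounded independently of the field.

Together the two theorems determine exactly how much loss of degree can be allowed.

**Corollary C.** *For a nondecreasing function $\varphi:\mathbb N\to[1,\infty)$, the following are equivalent.*

1. $\displaystyle\liminf_{n\to\infty}\frac{\log\varphi(n)}{\log n}=0$.
2. *A field is Hilbertian whenever each test polynomial, of degree $n$ say, has a specialization with an irreducible factor of degree at least $n/\varphi(n)$.*
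3. *A field is Hilbertian whenever each admissible polynomial, of degree $n$, has infinitely many specializations with at most $\varphi(n)$ irreducible factors.*
4. *A field is Hilbertian whenever each admissible polynomial, of degree $n$, has infinitely many specializations all of whose irreducible factors have degree at least $n/\varphi(n)$.*

The case $\varphi=1$ of statement 2 already implies Bary-Soroker's theorem.

Finally, [B, Problem 3.2] asks whether every $H_K(f)$ contains, up to a finite set, some $H_K(g)$ with $g$ admissible and absolutely irreducible.

**Theorem D.** *This holds for all admissible $f$ if and only if $K$ is not Hilbertian. More precisely, let $K$ be Hilbertian and $l\ge1$. There is an admissible $f$ of degree $2^{l+1}$ such that*
$$\bigl(H_K(g_1)\cap\dots\cap H_K(g_j)\bigr)\setminus H_K(f)$$
*is infinite for all absolutely irreducible admissible $g_1,\dots,g_j$ with $1\le j<2^l$.*

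### Sources of the ideas

The proof of Theorem A builds on Bary-Soroker's idea of placing many independent copies of a cover over one line. The restriction to geometrically Galois polynomials is already implicit in his argument. We add a count of the loss of degree in each copy, and a Weil restriction to descend the coefficients.

Obstructing Hilbertianity by an unsolvable embedding problem, or by excluding composition factors, goes back to [FV], [DH] and [FJ2]. The main new ingredient in Theorem B is the orbit estimate for finite groups in Proposition 3.2.

### Results used without proof

**(H1)** A finite separable extension of a Hilbertian field is Hilbertian [FJ, Corollary 12.2.3].

**(H2)** Let $K$ be Hilbertian. Finite intersections of sets $H_K(f)$ are infinite. If $E/K(T_1,\dots,T_s)$ is finite Galois, then for a Zariski-dense set of $\mathbf a\in K^s$, specialization at $\mathbf a$ gives a Galois extension of $K$ with the same group. The isomorphism respects the action on the constants of $E$, and on the roots of a given separable polynomial that splits in $E$. See [FJ, Lemma 13.1.1 and Proposition 13.2.2].

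**(Bertini)** Let $Y$ be an irreducible variety over an algebraically closed field of any characteristic, and let $Y\to\mathbb A^N$ be dominant. Then the inverse image of a general line is irreducible [J, §6].

**(PAC criterion)** A field is PAC if every absolutely irreducible plane curve over it has infinitely many rational points [FJ, Theorem 11.2.3].

**(Jordan–Liebeck)** Let $m>9$ be odd and $1\le r\le m/2$. A subgroup of $A_m$ of index less than $\binom mr$ lies between the pointwise and setwise stabilizers in $A_m$ of some set of fewer than $r$ points [DM, Theorem 5.2A].

## 2. Proof of Theorem A

If $K$ is finite, take $d=|K|+1$ and $g_r=X^{d^r}-(T^{|K|}-T)$. This is a test polynomial, by Eisenstein's criterion and Kummer theory. Every specialization equals $X^{d^r}$, so $c=1$ works. From now on $K$ is infinite.

**Lemma 2.1.** *There are a test polynomial $h\in K[T,X]$ of degree $u\ge2$, a finite Galois extension $L/K$, and a finite set $Z\subset K$ such that, for every $b\in K\setminus Z$, every root of $h(b,X)$ has degree at most $u/2$ over $L$.*

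*Proof.* Choose an admissible $f$ with $H_K(f)$ finite. Let $Z$ consist of $H_K(f)$ together with the zeros in $K$ of the leading coefficient and discriminant of $f$.

We first make a standard reduction (cf. [FJ, Lemma 13.1.3]). Choose $b_0\in K\setminus Z$, and let $L$ be the splitting field of $f(b_0,X)$ over $K$. By Hensel's lemma, $f$ splits in $L((T-b_0))$. Let $E$ be the subfield generated over $L(T)$ by its roots. Then $E/K(T)$ is Galois.

The group $\operatorname{Gal}(L/K)$ acts coefficientwise on $L((T-b_0))$ and preserves $E$. Its fixed field $F$ in $E$ lies in $K((T-b_0))$, so $F/K$ is regular. Since $[E:F]=[L:K]$, we have $E=FL$.

Let $h$ be the minimal polynomial of a primitive element of $F/K(T)$ that is integral over $K[T]$. It is absolutely irreducible and splits in $E=FL$. Thus it is a test polynomial, of degree $u=[E:L(T)]$.

Now let $b\in K\setminus Z$ and $K_b=K((T-b))$. The polynomial $f(b,X)$ is separable, of full degree, and reducible. By Hensel's lemma, $f$ is reducible over $K_b$. Hence $\operatorname{Gal}(EK_b/K_b)$ is a proper subgroup of $\operatorname{Gal}(E/K(T))$, and
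$$[EK_b:K_b]\le \tfrac12\,u\,[L:K].$$
The field $LK_b=L((T-b))$ has degree $[L:K]$ over $K_b$. Therefore $[EK_b:LK_b]\le u/2$, and in particular $u\ge2$.

The residue field of $EK_b$ thus has degree at most $u/2$ over $L$. Since $h$ is monic and splits in $E$, the polynomial $h(b,X)$ splits in this residue field. ∎

Let $k$ be an infinite subfield over which $K$ is separable algebraic; $k=K$ is allowed. Let $k'\subseteq K$ be a finite extension of $k$ containing the coefficients of $h$. Let $\Sigma$ be the set of $k$-embeddings $k'\to\overline K$, with $\mathrm{id}$ denoting the inclusion. Let $L'$ be the compositum of $L$ and all the $\sigma(k')$. Put
$$d=u^{|\Sigma|},\qquad c=2[L':K].$$

Fix $r\ge1$, and put $I=\{1,\dots,r\}\times\Sigma$. For $\nu=(i,\sigma)\in I$, let $h_\nu=\sigma(h)$. Each $\sigma$ extends to an automorphism of $\overline K$, so each $h_\nu$ is a test polynomial over $\overline K$.

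Call $x\in\overline K^{I}$ *compatible* if there are $x_1,\dots,x_r\in k'$ with $x_{(i,\sigma)}=\sigma(x_i)$ for all $i$ and $\sigma$. Since $k'/k$ is separable, the compatible vectors form the image of $k^{|I|}$ under an invertible linear map. Since $k$ is infinite, they are Zariski dense.

**Step 1: choice of a line.** Consider the following conditions on $\alpha,\beta\in\overline K^I$.

- (i) All $\beta_\nu$ are nonzero, and the curve defined by the equations $h_\nu(\alpha_\nu+\beta_\nu T,X_\nu)=0$, $\nu\in I$, is irreducible over $\overline K$.
- (ii) The $r$ finite sets $\{a\in\overline K:\alpha_{(i,\mathrm{id})}+\beta_{(i,\mathrm{id})}a\in Z\}$ are pairwise disjoint.

The product of the plane curves $h_\nu=0$ is irreducible, and their first coordinates map it onto $\mathbb A^{I}$. The curve in (i) is the inverse image of the line $\alpha+\beta T$. By Bertini's theorem, (i) holds on a nonempty Zariski-open set of pairs $(\alpha,\beta)$. Condition (ii) excludes only finitely many further hypersurfaces. We can therefore choose compatible $\alpha,\beta$ satisfying both conditions.

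**Step 2: the polynomial.** Let $\mathcal Y$ be the set of tuples $y=(y_\nu)_{\nu\in I}$ in which $y_\nu$ is a root of $h_\nu(\alpha_\nu+\beta_\nu T,X)$ in a separable closure of $\overline K(T)$. Then $|\mathcal Y|=d^r$. By (i), the absolute Galois group of $\overline K(T)$ is transitive on $\mathcal Y$.

For $\gamma$ outside finitely many proper linear subspaces of $\overline K^I$, the sums $\sum_\nu\gamma_\nu y_\nu$, $y\in\mathcal Y$, are distinct. Choose a compatible $\gamma$ with this property, and set
$$g_r(T,X)=\prod_{y\in\mathcal Y}\Bigl(X-\sum_{\nu\in I}\gamma_\nu y_\nu\Bigr).\tag{1}$$

By the theorem on symmetric functions, the coefficients of $g_r$ are universal integer polynomials in the $\gamma_\nu$ and the coefficients of the $h_\nu(\alpha_\nu+\beta_\nu T,X)$. In particular, $g_r\in k^{\rm sep}[T,X]$. By compatibility, an element of $\operatorname{Gal}(k^{\rm sep}/k)$ acts on these data by permuting the indices $\nu$, which does not change (1). Thus $g_r\in k[T,X]$.

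The polynomial $g_r$ is monic and separable of degree $d^r$. By transitivity on $\mathcal Y$, it is absolutely irreducible. Since the sums in (1) are distinct, the root $\sum\gamma_\nu y_\nu$ generates the compositum of the fields $\overline K(T,y_\nu)$. Each of these is Galois over $\overline K(T)$. Hence $g_r$ is a test polynomial.

**Step 3: its specializations.** Let $a\in K$. The same universal identities show that each root of $g_r(a,X)$ has the form $\sum\gamma_\nu\xi_\nu$, where
$$h_\nu(\alpha_\nu+\beta_\nu a,\xi_\nu)=0 .$$
All $\gamma_\nu$ lie in $L'$, and each $\xi_\nu$ has degree at most $u$ over $L'$.

By (ii), the element $\alpha_{(i,\mathrm{id})}+\beta_{(i,\mathrm{id})}a$ lies in $K\setminus Z$ for at least $r-1$ values of $i$. For these $i$, Lemma 2.1 bounds the degree of $\xi_{(i,\mathrm{id})}$ over $L'$ by $u/2$. Thus each root of $g_r(a,X)$ has degree over $K$ at most
$$[L':K]\,u^{|I|}\,2^{-(r-1)}=c\,(d/2)^r.$$
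This proves Theorem A. ∎

## 3. Subgroups all of whose orbits are large

For subgroups $D,H$ of a finite group $G$, put
$$\rho_G(D,H)=\frac{|G|}{|DH|}.$$
Then $1\le\rho_G(D,H)\le\min([G:D],[G:H])$. Writing $D^g=g^{-1}Dg$, the $D$-orbit of $gH\in G/H$ has length
$$\frac{|DgH|}{|H|}=\frac{[G:H]}{\rho_G(D^g,H)}.\tag{2}$$

If $V\trianglelefteq G$, and bars denote images in $G/V$, then
$$\rho_G(D,H)\le\rho_{G/V}(\overline D,\overline H)\,\rho_V(D\cap V,H\cap V).\tag{3}$$
Indeed, for $x\in D$ and $y\in H$, the fibre of $DH\to\overline D\,\overline H$ over $\bar x\bar y$ contains $x(D\cap V)(H\cap V)y$.

We first treat alternating groups. We use stabilizers of subsets of widely separated sizes, because any given subgroup $H$ can behave badly for at most one of these sizes.

**Lemma 3.1.** *For each integer $q\ge1$ there are integers $m\ge27$ and $s_1,\dots,s_q$, with $0<s_i<m/2$, having the following property. If $H\le A_m$, and $M_i\le A_m$ is the stabilizer of an $s_i$-element subset for each $i$, then*
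$$\prod_{i=1}^q\rho_{A_m}(M_i,H)\le[A_m:H]^2 .$$

*Proof.* Define powers of $3$ recursively. Put $u_1=3$ and $w_i=(3u_i)^q$, and choose $u_{i+1}>u_i$ so large that
$$\frac{q\log(3u_{i+1})}{u_{i+1}}\le\frac{\log w_i}{w_i}.$$
Since $(\log x)/x$ decreases for $x\ge3$, the intervals
$$J_i=\Bigl[\frac{\log w_i}{w_i},\ \frac{q\log(3u_i)}{u_i}\Bigr),\qquad 1\le i\le q,$$
are nonempty. Each lies to the left of the preceding one, so they are pairwise disjoint.

Let $m\ge\max(27,w_q)$ be a power of $3$. Put $s_i=m/u_i$ and $r_i=m/w_i$. These are integers, with $1\le r_i\le s_i/3$ and $s_i\le m/3$.

Write $n=[A_m:H]$ and $\rho_i=\rho_{A_m}(M_i,H)$. We claim that
$$\frac{\log n}{m}\notin J_i\quad\Longrightarrow\quad\rho_i\le n^{1/q}.\tag{4}$$
We use the standard bounds $(m/s)^s\le\binom ms\le(3m/s)^s$.

If $(\log n)/m$ lies to the right of $J_i$, then
$$\rho_i\le[A_m:M_i]=\binom m{s_i}\le(3u_i)^{m/u_i}\le n^{1/q}.$$

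If it lies to the left, then $n<w_i^{m/w_i}\le\binom m{r_i}$. By the Jordan–Liebeck theorem, $H$ lies between the pointwise and setwise stabilizers of a set $\Delta$ of size $t<r_i$. Consequently
$$n\ge\binom mt\ge w_i^{\,t}.$$

Let $U$ be the $s_i$-set stabilized by $M_i$. Then $1/\rho_i$ is the proportion of all $s_i$-sets that lie in the $H$-orbit of $U$. The alternating group on the complement of $\Delta$ is transitive on its subsets of any given size. So this orbit contains every $s_i$-set $U'$ with $U'\cap\Delta=U\cap\Delta$.

Choose an $s_i$-set $U'$ uniformly at random, and inspect the points of $\Delta$ one at a time. Given that $U'$ and $U$ agree at the previous points, they agree at the next with probability at least
$$\frac{\min(s_i,m-s_i)-t}{m}\ge\frac1{3u_i}.$$
Hence $\rho_i\le(3u_i)^t=w_i^{t/q}\le n^{1/q}$. This proves (4).

The hypothesis of (4) fails for at most one $i$, and for that index we still have $\rho_i\le n$. Multiplying gives $\prod_i\rho_i\le n^2$. ∎

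**Proposition 3.2.** *Given $\varepsilon>0$ and $l\ge1$, there is $m\ge27$ with the following property. Let $G$ be any finite group, $N\trianglelefteq G$, and $H_1,\dots,H_l\le G$. Then there is a subgroup $D\le G$ such that:*

- *(a) $DN=G$;*
- *(b) $A_m$ is not a composition factor of $D\cap N$;*
- *(c) for each $j$, every orbit of $D$ on $G/H_j$ has length at least $[G:H_j]^{1-\varepsilon}$.*

*Proof.* Choose $q>2l/\varepsilon$, and take $m,s_1,\dots,s_q$ from Lemma 3.1.

For $V\trianglelefteq U\le G$, the *trace* of a subgroup $H\le G$ in $U/V$ is $(H\cap U)V/V$. Fix a chief series of $G$ through $N$. *Mark* those chief factors below $N$ that are direct powers of $A_m$.

Let $B$ be a direct power of $A_m$, and let $0<s<m/2$. An *$s$-subgroup* of $B$ is a direct product of stabilizers of $s$-element sets, one in each simple factor. Since $\operatorname{Aut}(A_m)=S_m$, this notion does not depend on how the factors are identified with $A_m$. The $s$-subgroups form a single conjugacy class in $B$, and this class is stable under $\operatorname{Aut}(B)$. They are self-normalizing, because the stabilizer of an $s$-set in $A_m$ has exactly two orbits on points, of different sizes.

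**Step 1.** *For each $i$ there is $D_i\le G$ whose trace in every marked factor is an $s_i$-subgroup, and whose trace in every unmarked factor is the whole factor.*

We use induction on the length of the marked chief series. Let $B$ be its lowest nontrivial term. Induction in $G/B$ gives a subgroup $D'\supseteq B$ with the required traces above $B$. If $B$ is unmarked, take $D_i=D'$.

If $B$ is marked, choose an $s_i$-subgroup $M\le B$, and let $D_i$ be the normalizer of $M$ in $D'$. Every $D'$-conjugate of $M$ is a $B$-conjugate, so the Frattini argument gives $D_iB=D'$. Thus $D_i$ and $D'$ have the same traces above $B$. Since $M$ is self-normalizing in $B$, we have $D_i\cap B=M$. This completes the induction.

Every conjugate of $D_i$ has traces of the same kind. Each $D_i$ satisfies (a), because no factor above $N$ is marked. It also satisfies (b), because each trace below $N$ is either a power of a simple group other than $A_m$, or a product of proper subgroups of $A_m$.

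**Step 2.** *For all $H\le G$ and $g_1,\dots,g_q\in G$,*
$$\prod_{i=1}^q\rho_G(D_i^{g_i},H)\le[G:H]^2.\tag{5}$$

Refine the chief series to a composition series. For each factor $S$ of this series, let $H_S$ and $D_{i,S}$ be the traces of $H$ and $D_i^{g_i}$. Repeated use of (3) gives
$$\rho_G(D_i^{g_i},H)\le\prod_S\rho_S(D_{i,S},H_S).$$

If $S$ comes from an unmarked factor, then $D_{i,S}=S$, so $\rho_S(D_{i,S},H_S)=1$. Otherwise $S\cong A_m$ and $D_{i,S}$ is the stabilizer of an $s_i$-set, so Lemma 3.1 applies. In both cases,
$$\prod_{i=1}^q\rho_S(D_{i,S},H_S)\le[S:H_S]^2.$$
Since $\prod_S[S:H_S]=[G:H]$, this proves (5).

**Step 3.** Put $\lambda_i(H)=\max_{g\in G}\rho_G(D_i^g,H)\ge1$. By (5), $\prod_i\lambda_i(H)\le[G:H]^2$. So for each $H$, at most $2/\varepsilon$ indices $i$ satisfy $\lambda_i(H)>[G:H]^\varepsilon$.

Since $q>2l/\varepsilon$, some $i$ satisfies $\lambda_i(H_j)\le[G:H_j]^\varepsilon$ for all $j$. By (2), the subgroup $D=D_i$ satisfies (c). ∎

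## 4. Proof of Theorem B

Take $m$ from Proposition 3.2. Let
$$W=S_m\wr C_2=(S_m\times S_m)\rtimes C_2,$$
with projection $\pi:W\to C_2$. The subgroup $A_m\times A_m$ is minimal normal in $W$ and has trivial centralizer. Therefore
$$\text{every nontrivial normal subgroup of }W\text{ contains }A_m\times A_m.\tag{6}$$

For any Galois group acting on $k_2/k$, let $\chi$ denote restriction to $\operatorname{Gal}(k_2/k)=C_2$. Call a continuous epimorphism $\theta$ from such a group onto $W$ **forbidden** if $\pi\theta=\chi$.

**Lemma 4.1.** *If $K\subseteq k^{\rm sep}$ is a Hilbertian extension of $k$ not containing $k_2$, then $\operatorname{Gal}(k^{\rm sep}/K)$ has a forbidden epimorphism.*

*Proof.* Write $L=Kk_2=K(\omega)$, and let $\omega'\ne\omega$ be the conjugate of $\omega$. With indeterminates $U_j,V_j$, put
$$p=X^m+\sum_{j=1}^m(U_j+\omega V_j)X^{m-j},\qquad p'=X^m+\sum_{j=1}^m(U_j+\omega' V_j)X^{m-j}.$$
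The $2m$ displayed coefficients are algebraically independent generators of $L(\mathbf U,\mathbf V)$ over $L$. So the splitting field $E$ of $pp'$ over $L(\mathbf U,\mathbf V)$ has group $S_m\times S_m$.

The extension $E/K(\mathbf U,\mathbf V)$ is Galois. An automorphism interchanges the roots of $p$ with those of $p'$ exactly when it is nontrivial on $L$. Hence the Galois group is $W$, with $\pi=\chi$. Now specialize, using (H2). ∎

We build $K$ by finite extensions, avoiding forbidden epimorphisms throughout. A **stage** is a pair $(F,P)$ of finite extensions of $k$, with $F\subseteq P\subseteq k^{\rm sep}$, such that:

- $P/F$ is Galois;
- $k_2\subseteq P$ and $k_2\not\subseteq F$;
- $\operatorname{Gal}(P/F)$ has no forbidden epimorphism.

For example, $(k,k_2)$ is a stage. A stage $(F',P')$ **extends** $(F,P)$ if
$$F\subseteq F',\qquad P\subseteq P',\qquad F'\cap P=F.$$
This relation is transitive. By (H1), the field $F$ of any stage is Hilbertian.

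**Lemma 4.2.** *Let $(F,P)$ be a stage and $Z\subset F$ a finite set. Each of the following tasks can be accomplished by a stage $(F',P')$ extending $(F,P)$.*

1. *Given $z\in k^{\rm sep}$, arrange that $z\in P'$.*
2. *Given admissible $f_1,\dots,f_l\in F[T,X]$, find $a\in F\setminus Z$ such that each $f_j(a,X)$ is separable of full degree, splits in $P'$, and has all irreducible factors over $F'$ of degree at least $(\deg f_j)^{1-\varepsilon}$.*
3. *Given an admissible $f\in F[T,X]$ whose splitting field over $F(T)$ does not contain $k_2$, find $a\in F\setminus Z$ such that $a\in H_{F'}(f)$ and $f(a,X)$ splits in $P'$.*
4. *Given an absolutely irreducible admissible $f\in F[T,X]$, find $a\in F\setminus Z$ and $b\in F'$ with $f(a,b)=0$.*

*Proof.* We begin with an observation. Let $Q/F$ be a finite Galois extension containing $P$. Put $G=\operatorname{Gal}(Q/F)$ and $N=\operatorname{Gal}(Q/P)$. If $D\le G$ satisfies (a) and (b) of Proposition 3.2, then $(Q^D,Q)$ is a stage extending $(F,P)$.

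Indeed, $Q^D\cap P=Q^{DN}=F$. Suppose that $\theta:D\to W$ were forbidden. Then $\theta(D\cap N)$ would be a normal subgroup of $W$ without composition factor $A_m$, hence trivial by (6). So $\theta$ would induce a forbidden epimorphism on $D/(D\cap N)\cong\operatorname{Gal}(P/F)$, a contradiction.

*Task 1.* Choose $Q$ containing $z$, and apply Proposition 3.2 with all $H_j=G$. The observation gives the required stage.

*Task 2.* Choose $a\in\bigcap_jH_F(f_j)\setminus Z$. Let $Q$ be generated over $P$ by all roots of the $f_j(a,X)$. Let $H_j\le G$ be the stabilizer of one root of $f_j(a,X)$, so that $[G:H_j]=\deg f_j$. Take $D$ from Proposition 3.2. The degrees of the irreducible factors of $f_j(a,X)$ over $Q^D$ are the lengths of the $D$-orbits on $G/H_j$. By (c), the stage $(Q^D,Q)$ works.

*Task 3.* Let $E$ be the splitting field of $f$ over $F(T)$, and put $\Gamma=\operatorname{Gal}(EP/F(T))$. We claim that $\Gamma$ has no forbidden epimorphism.

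The normal subgroups
$$\Gamma_1=\operatorname{Gal}(EP/P(T)),\qquad \Gamma_2=\operatorname{Gal}(EP/E)$$
intersect trivially, so they commute. Since $k_2\not\subseteq E$, the character $\chi$ is nontrivial on $\Gamma_2$. If $\theta:\Gamma\to W$ were forbidden, then $\theta(\Gamma_2)$ would be nontrivial, and so would contain $A_m\times A_m$ by (6). The centralizer of that subgroup is trivial, so $\theta(\Gamma_1)=1$. Then $\theta$ would factor through $\Gamma/\Gamma_1=\operatorname{Gal}(P/F)$, a contradiction.

By (H2), there is $a\in H_F(f)\setminus Z$ at which $EP$ specializes to a field $Q\supseteq P$ with $\operatorname{Gal}(Q/F)\cong\Gamma$, compatibly with restriction to $P$. The stage $(F,Q)$ works.

*Task 4.* The polynomial $f$ is irreducible over $P(T)$. Apply (H2) to its splitting field over $P(T)$, viewed as a Galois extension of $F(T)$. This gives $a\in F\setminus Z$ with $a\in H_P(f)$. Let $b$ be a root of $f(a,X)$. Then $F(b)$ and $P$ are linearly disjoint over $F$, so restriction gives $\operatorname{Gal}(P(b)/F(b))\cong\operatorname{Gal}(P/F)$. The stage $(F(b),P(b))$ works. ∎

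### Construction of the field

Since $k^{\rm sep}$ is countable, there are only countably many possible inputs, with coefficients in $k^{\rm sep}$, for the four tasks. List all tasks with their inputs in a sequence in which each occurs infinitely often.

Start with $(F_0,P_0)=(k,k_2)$. If the $i$th task satisfies its hypotheses over $F_i$, perform it to obtain $(F_{i+1},P_{i+1})$, taking for $Z$ the set of all values $a$ chosen earlier. Otherwise leave the stage unchanged. Put
$$K=\bigcup_iF_i.$$

Task 1 gives $\bigcup_iP_i=k^{\rm sep}$. By construction, $K\cap P_i=F_i$. Hence $k_2\not\subseteq K$, and restriction gives isomorphisms
$$\operatorname{Gal}(KP_i/K)\cong\operatorname{Gal}(P_i/F_i).\tag{7}$$
In particular, a separable polynomial over $F_i$ that splits in $P_i$ has the same factorization over $K$ as over $F_i$.

An input that satisfies the hypotheses of a task over $K$ satisfies them over every sufficiently large $F_i$. That task is therefore performed infinitely often, with distinct values of $a$. So Tasks 2 and 3 give assertions 2 and 3 of Theorem B.

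An absolutely irreducible polynomial in two variables is separable in at least one of them. After exchanging the variables if necessary, Task 4 shows that every absolutely irreducible plane curve over $K$ has infinitely many rational points. Thus $K$ is PAC.

Finally, a forbidden epimorphism on $\operatorname{Gal}(k^{\rm sep}/K)$ would factor through some $\operatorname{Gal}(KP_i/K)$. This is impossible by (7). By Lemma 4.1, $K$ is not Hilbertian. This proves Theorem B. ∎

## 5. Proof of Corollary C

**1 ⇒ 2.** Suppose a non-Hilbertian field has the specialization property in statement 2. Applying that property to the polynomials of Theorem A gives
$$\frac{d^r}{\varphi(d^r)}\le c\,(d/2)^r,$$
so $\varphi(d^r)\ge2^r/c$ for all $r$. For large $r$ and $d^r\le n<d^{r+1}$, monotonicity gives
$$\frac{\log\varphi(n)}{\log n}\ge\frac{r\log2-\log c}{(r+1)\log d}.$$
The right side tends to $\log2/\log d>0$, contradicting statement 1.

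**2 ⇒ 3 ⇒ 4.** All but finitely many specializations of an admissible polynomial of degree $n$ are separable of degree $n$. If all irreducible factors of such a specialization have degree at least $n/\varphi(n)$, there are at most $\varphi(n)$ of them. If there are at most $\varphi(n)$ of them, one has degree at least $n/\varphi(n)$.

**4 ⇒ 1.** Suppose statement 1 fails. Then there are $n_0\ge2$ and $\varepsilon>0$ such that $\varphi(n)\ge n^\varepsilon$ for $n\ge n_0$. Decrease $\varepsilon$ so that $n_0^\varepsilon<2$.

Let $K$ be the non-Hilbertian field of Theorem B for this $\varepsilon$ and $l=1$. We may take $k=\mathbb Q$ or $k=\mathbb F_p(z)$, so $K$ can have any characteristic. Every admissible polynomial of degree $n$ over $K$ has infinitely many specializations of degree $n$ whose irreducible factors all have degree at least $n^{1-\varepsilon}$.

For $n\ge n_0$, this bound is at least $n/\varphi(n)$. For $n<n_0$, it exceeds $n/2$, so these specializations are irreducible. Thus $K$ contradicts statement 4. ∎

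## 6. Proof of Theorem D

If $K$ is not Hilbertian, Theorem A gives $H_K(g_r)=\varnothing$ once $2^r>c$. So the answer to the problem is affirmative in this case, as also follows from [B, Theorem 1.1].

Now let $K$ be Hilbertian. Consider the quadratic extensions $F_c=K(x_c)$ of $K(T)$ defined by
$$x_c^2=cT\quad(c\in K^\times,\ \operatorname{char}K\ne2),\qquad x_c^2+x_c=T+c\quad(c\in K,\ \operatorname{char}K=2).$$
In either case $T=\tau_c(x_c)$ for a quadratic polynomial $\tau_c$ over $K$. The compositum of two distinct fields $F_c$ contains a quadratic extension of $K$. Fix one of these fields, and call it $F$.

The field $K$ has a Galois extension $L$ with group $C_2^l$. Indeed, if $L_0/K$ has group $C_2^i$, then $FL_0/K(T)$ has group $C_2^{i+1}$, and we can specialize by (H2).

The extension $E=FL$ of $K(T)$ is Galois of degree $2^{l+1}$. It contains $2^l$ distinct fields $F_c$, namely the twists of $F$ by the homomorphisms $\operatorname{Gal}(L/K)\to C_2$. Let $f$ be the minimal polynomial of a primitive element of $E/K(T)$ that is integral over $K[T]$.

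Let $g_1,\dots,g_j$ be absolutely irreducible and admissible, with $j<2^l$, and let $y_i$ be a root of $g_i$. Each field $K(T,y_i)$ is regular over $K$, so it contains at most one of the fields $F_c$. Hence some $F_c\subseteq E$ is contained in none of them.

Since $[F_c:K(T)]=2$, every $g_i$ remains irreducible over $F_c=K(x_c)$. By (H2), there are infinitely many $b\in K$ with
$$\tau_c(b)\in H_K(g_1)\cap\dots\cap H_K(g_j).$$

On the other hand, a root of $f$ has degree only $2^l$ over $F_c$. Thus the monic polynomial $f(\tau_c(x_c),X)$ has a nontrivial factorization into monic polynomials in $K[x_c][X]$. It follows that $\tau_c(b)\notin H_K(f)$ for every $b\in K$. Since $\tau_c$ is at most two-to-one, the theorem follows. ∎

For $K=\mathbb Q$ and $l=1$, an explicit counterexample to [B, Problem 3.2] is the minimal polynomial of $\sqrt T+\sqrt2$:
$$f(T,X)=X^4-2(T+2)X^2+(T-2)^2 .$$
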